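\documentclass[11pt]{article}

\usepackage{latexsym,amsmath,amssymb,amsthm}

\newcommand{\dz}{\mathbb{Z}}
\newcommand{\dr}{\mathbb{R}}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\hE}{\widehat{E}_R}
\newcommand{\hD}{\widehat{D}_R}
\newcommand{\hV}{\widehat{\mathcal V}_R}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\centerline{\LARGE \bf A short proof of the solvability}
\smallskip
\centerline{\LARGE \bf of two dimensional KP systems}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}

\begin{quote}
\small{A.B.~Zheglov proved that the modified Parshin KP hierarchies and the corresponding Sato-Wilson systems are uniquely solvable in a certain ring of iterated pseudo-differential operators of infinite order. We give a short proof of this theorem, in the same ring and for all initial values. When operators are arranged by their weight in the times, the generalized Birkhoff decomposition is given by one recursion formula, which involves only finite sums. The proof needs no conjugacy theorem, so the solvability of the KP systems also extends to arbitrary, possibly non-commutative, algebras of coefficients.}
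\end{quote}

\section{Introduction}

The classical KP-hierarchy
$$
\frac{\partial L}{\partial t_n}=[(L^n)_+,L],\qquad n\ge 1,
$$
was extended to operators in several variables by A.N.~Parshin \cite{Pa}. In dimension two the unknown is a pair $(L,M)$ of operators in $\partial_1,\partial_2$, and the flows are generated by the operators $(L^iM^j)_+$. For a function $\alpha:\dz_+\to\dr$ with $\alpha(0)\le 0$, A.B.~Zheglov \cite{Zh} considered the system $(KP)_\alpha$ formed by the flows with $j\ge 0$, $i\le\alpha(j)$, and an associated Sato-Wilson system $(SW)_\alpha$. His main result is that the Cauchy problems for these systems are uniquely solvable in a certain ring $\hE$ of time-dependent operators. This ring is defined by growth conditions in both $\partial_1$ and $\partial_2$. The difficulty is to show that the solution satisfies them.

The proof in \cite{Zh} follows the method of M.~Mulase \cite{Mu}. Existence is deduced from a generalized Birkhoff decomposition (\cite{Zh}, theorem 3). To obtain it, an infinite matrix is inverted by a Neumann series, whose convergence is shown by a double induction. A second induction of this kind is used to invert the operators themselves (lemma 4 there). Uniqueness is reduced to results of \cite{Mu} by renumbering the times. The passage between $(KP)_\alpha$ and $(SW)_\alpha$ uses a conjugacy theorem for time-dependent operators and the zero curvature equations (theorem 1 and propositions 3, 4 there). That step requires commutative coefficients and surjective derivations.

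We know of no other proof of the two dimensional theorem. For the hierarchy with one Lax operator, Mulase's method has been extended and simplified in \cite{ER}, \cite{EMR}, \cite{MR1}, \cite{EMRR}; see the survey \cite{MR3}. There is also a general factorization theorem for complete filtered algebras, which goes back to F.V.~Atkinson \cite{At}; see \cite{EGK}, theorem 3.7. It does not apply to our problem as it stands. The ring $\hE$ is not complete with respect to the degree in the times, so that filtration gives only a formal power series. If instead $t_{ij}$ is given the weight $j$, then infinitely many times have weight zero, and the operator to be factorized is not equal to $1$ in weight zero.

Our proof rests on two observations. First, the growth condition in $\partial_1$ says only that each component of fixed weight is an {\it ordinary} iterated pseudo-differential operator. So it holds for anything obtained from such components by finitely many ring operations. Second, the component of weight zero need not be equal to $1$. It suffices that this component and its inverse have order zero in $\partial_2$. The factorization is then given by formula (\ref{rec}) below. The only estimate in the paper is the check that the exponential to be factorized lies in $\hE$ (lemma \ref{exp}).

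The other ingredients are known. Formula (\ref{rec}) is a variant of Atkinson's recursion. Series in a weight parameter, with operators of finite order as coefficients, are used for the one dimensional hierarchy in \cite{MR2}, section 4. Solving Lax equations by factorizing an exponential of the initial data is the method of A.G.~Reyman and M.A.~Semenov-Tian-Shansky \cite{RS}; for KP systems see \cite{Mu}, \cite{Zh}, \cite{ER}.

\smallskip

The paper is organized as follows.

In section 2 we describe the rings and the systems of \cite{Zh} and prove two elementary lemmas.

In section 3.1 we prove the Birkhoff decomposition, that is, theorem 3 of \cite{Zh}.

In sections 3.2 and 3.3 we deduce the unique solvability of $(SW)_\alpha$, which is theorem 4 of \cite{Zh}, and of $(KP)_\alpha$.

\smallskip

Apart from the standard construction of the ring of formal pseudo-differential operators, no result of the cited papers is used in the proofs.

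\section{Modified KP and Sato-Wilson systems}

\subsection{General setting}

Let $k$ be a field of characteristic zero, and let $A$ be an associative $k$-algebra with unity and with two commuting $k$-linear derivations $\partial_1,\partial_2$. Nothing else is assumed about $A$. For any such algebra $B$ we have the ring
$$
\Psi(B)=B((\partial_1^{-1}))((\partial_2^{-1})),\qquad
\partial_\nu^q\, b=\sum_{l\ge 0}\binom{q}{l}\partial_\nu^l(b)\,\partial_\nu^{q-l},
$$
where $\partial_2$ acts on $B((\partial_1^{-1}))$ coefficientwise. Put $E=\Psi(A)$.

We write $\ord$ for the order in $\partial_2$, and $\ord_1$ for the order in $\partial_1$ of an element of $B((\partial_1^{-1}))$. Every operator splits as $P=P_++P_-$, where $P_+$ contains the non-negative and $P_-$ the negative powers of $\partial_2$. Each of the subspaces $\Psi(B)_\pm$ is closed under multiplication. By the geometric series, a Laurent series in $\partial_1^{-1}$ or in $\partial_2^{-1}$ with invertible leading coefficient is invertible. Its inverse has the opposite order and the inverse leading coefficient.

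The times $t_{ij}$, where $i\in\dz$ and $j\in\dz_+=\{0,1,\ldots\}$, are central variables annihilated by $\partial_1,\partial_2$. We say that the monomial $t_{i_1j_1}\cdots t_{i_dj_d}$ has {\it degree} $d$, {\it height} $i_1+\ldots+i_d$ and {\it weight} $j_1+\ldots+j_d$. For a ring $B$, let $B[[t]]$ be the ring of all formal sums of monomials with coefficients in $B$. An element of $B[[t]]$ is invertible if its constant term is.

Let $R_n\subset A[[t]]$ consist of the sums of monomials of weight $n$ which contain, for each $h$, only finitely many monomials of height $\ge h$. These spaces are stable under $\partial_1,\partial_2$, and $R_mR_n\subset R_{m+n}$. Put
$$
\bar R=\prod_{n\ge 0}R_n,\qquad \Psi_n=R_n((\partial_1^{-1}))((\partial_2^{-1}))\subset\Psi(\bar R).
$$
Then $E\subset\Psi_0$ and $\Psi_m\Psi_n\subset\Psi_{m+n}$. By collecting the coefficient of each monomial we regard $\Psi(\bar R)$ as a subring of $E[[t]]$. All our computations take place in $E[[t]]$.

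Denote by $P_{(n)}$ the component of weight $n$ of $P\in E[[t]]$, and define
\begin{equation}
\label{ring}
\hE=\Big\{P=\sum_{n\ge 0}P_{(n)}\ \Big|\ P_{(n)}\in\Psi_n,\ \ \ord P_{(n)}\le C(n+1)\mbox{ for some } C>0\Big\}.
\end{equation}
This is a ring, since $(PQ)_{(n)}=\sum_{m=0}^nP_{(m)}Q_{(n-m)}$. We also put
\begin{align*}
\hV&=1+\prod_{n\ge 0}(\Psi_n)_-,\\
\hE^{\times}&=\big\{U\in\hE\ \big|\ U|_{t=0}\in 1+E_-,\ \ (U_{(0)})_+\in 1+R_0[[\partial_1^{-1}]]\partial_1^{-1}\big\},\\
\hD^{\times}&=\big\{Y\in\hE^{\times}\ \big|\ Y_-=0\big\}.
\end{align*}
The set $\hV\subset\hE$ is a group. Indeed, for $S\in\hV$ the component $S_{(0)}$ is invertible in $1+(\Psi_0)_-$. The element $S_{(0)}^{-1}S$ is then inverted by a geometric series which is finite in each weight.

\smallskip

{\bf Remark.} These are the objects of \cite{Zh}, section 3.1, with their terms grouped by weight. Let us check this. In the notation used there, $v$ takes the value $(-h,n)$ on a monomial of height $h$ and weight $n$, and $v_2$ is the least weight occurring in a series.

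a) A basic neighbourhood of zero in the polynomial ring $A[t]$ is obtained by excluding, for finitely many $n$, the monomials of weight $n$ and height at least some $h_n$. So the completion of $A[t]$ is $\prod R_n$.

b) The coefficients of the powers of $\partial_2$ are the series $\sum_{q\in\dz}b_q\partial_1^q$ with $b_q\in\bar R$ and $v_2(b_q)\to\infty$ as $q\to+\infty$. (This is the condition as it is used in the proof of lemma 2 of \cite{Zh}. In the definition preceding that lemma, ``$q<M$'' is a misprint for ``$q>M$''.) Equivalently, the component of each weight $n$ lies in $R_n((\partial_1^{-1}))$.

c) An operator $P=\sum_{q\in\dz} a_q\partial_2^q$ is required to satisfy $v_2(a_q)>cq$ for $q>q_0$, with some $c,q_0>0$. This gives $\ord P_{(n)}\le\max\{q_0,n/c\}$. Conversely, the bound in (\ref{ring}) gives $v_2(a_q)\ge q/C-1>q/(2C)$ for $q>2C$.

In both descriptions the product is given by the Leibniz rule.

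\subsection{The Cauchy problems}

Fix a function $\alpha:\dz_+\to\dr$ with $\alpha(0)\le 0$, and put
$$
I=\{(i,j)\in\dz\times\dz_+\ |\ i\le\alpha(j)\}\setminus\{(0,0)\}.
$$
Fix also two operators in $E$,
\begin{equation}
\label{pair}
L_0=u_0+u_1\partial_2^{-1}+\ldots,\qquad M_0=v_{-1}\partial_2+v_0+v_1\partial_2^{-1}+\ldots,\qquad [L_0,M_0]=0,
\end{equation}
where $u_0,v_{-1}\in A((\partial_1^{-1}))$ have leading coefficient $1$, $\ord_1u_0=1$ and $\ord_1v_{-1}=0$. Both operators are invertible in $E$. The modified KP system is
$$
\frac{\partial L}{\partial t_{ij}}=[(L^iM^j)_+,L],\qquad
\frac{\partial M}{\partial t_{ij}}=[(L^iM^j)_+,M],\qquad (i,j)\in I,
\eqno{(KP)_\alpha}
$$
with the initial value $(L_0,M_0)$. The modified Sato-Wilson system is
$$
\frac{\partial S}{\partial t_{ij}}=-(SL_0^iM_0^jS^{-1})_-\,S,\qquad (i,j)\in I,
\eqno{(SW)_\alpha}
$$
with an initial value in $1+E_-$. In \cite{Zh} the second system is written for pairs (\ref{pair}) without negative part, denoted there by $(L_{00},M_{00})$. We do not need this restriction.

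As in \cite{Zh}, section 4.1, {\it a solution is required to depend only on the times $t_{ij}$ with $(i,j)\in I$}. The equations with the index $(0,0)$, which we have left out, say only that it does not depend on $t_{00}$.

\subsection{Technical tools}

\begin{lemma}
\label{uniq}
Each of the systems $(KP)_\alpha$, $(SW)_\alpha$ has at most one solution in $E[[t]]$ with a given initial value.
\end{lemma}

{\bf Proof.} Let $J_d\subset E[[t]]$ be the ideal of series without monomials of degree $<d$. Congruence modulo $J_d$ is preserved by sums, products, inverses and the projections $P\mapsto P_\pm$. Two solutions with the same initial value are congruent modulo $J_1$. If they are congruent modulo $J_d$, $d\ge 1$, then by the equations so are their derivatives in all $t_{ij}$, $(i,j)\in I$. The solutions involve no other times and the characteristic is zero, so they are congruent modulo $J_{d+1}$. By induction they are equal.\\
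$\Box$

\begin{lemma}
\label{exp}
For every $T\in 1+E_-$ the series
\begin{equation}
\label{U}
U=\exp\Big(\sum_{(i,j)\in I}t_{ij}L_0^iM_0^j\Big)\,T^{-1}\in E[[t]]
\end{equation}
belongs to $\hE^{\times}$.
\end{lemma}

{\bf Proof.} Since $L_0$ and $M_0$ commute,
\begin{equation}
\label{Un}
U_{(n)}=\Big(\sum_{h\in\dz}p_{hn}L_0^h\Big)M_0^n\,T^{-1},
\end{equation}
where $p_{hn}$ is the sum of all the terms $\prod_{(i,j)\in I}t_{ij}^{\mu_{ij}}/\mu_{ij}!$ of height $h$ and weight $n$.

For given $n$ and $h_0$, only finitely many such terms have weight $n$ and height $\ge h_0$. Indeed, such a term has at most $n$ factors $t_{ij}$ with $j\ge 1$, and for them $i\le a:=\max\{0,\alpha(1),\ldots,\alpha(n)\}$. All its other factors have $i\le -1$, because $\alpha(0)\le 0$. So the sum of the negative indices $i$ is at least $h_0-na$, which bounds both the number of factors and their indices. Thus $p_{hn}\in R_n$ is a polynomial, and $p_{hn}=0$ for $h\gg 0$.

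Now consider $h\to-\infty$. Write $L_0^{-1}=\sum_{s\ge 0}x_s\partial_2^{-s}$, where $x_0=u_0^{-1}$ and $\ord_1x_0=-1$. Fix $r\ge 0$ and choose $c\ge 0$ such that $\ord_1x_s\le c-1$ for $s\le r$. By the Leibniz rule, the coefficient of $\partial_2^{-r}$ in $L_0^{-m}$ is a linear combination of products
$$
\partial_2^{l_1}(x_{s_1})\cdots\partial_2^{l_m}(x_{s_m}),\qquad \sum_{\nu=1}^m(s_\nu+l_\nu)=r.
$$
At most $r$ of the $s_\nu$ are non-zero. So this coefficient has order at most $rc-m$ in $\partial_1$, and this bound tends to $-\infty$ as $m\to\infty$. Hence, in the sum over $h$ in (\ref{Un}), the coefficient of each $\partial_2^{-r}$ converges in $R_n((\partial_1^{-1}))$. Therefore $U_{(n)}\in\Psi_n$ and $\ord U_{(n)}\le n$.

Finally, $U|_{t=0}=T^{-1}\in 1+E_-$, and $(U_{(0)})_+=1+\sum_{h<0}p_{h0}u_0^h$ lies in $1+R_0[[\partial_1^{-1}]]\partial_1^{-1}$.\\
$\Box$

\section{Solvability of the modified systems}

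\subsection{The Birkhoff decomposition}

\begin{theo}
\label{birkhoff}
Every $U\in\hE^{\times}$ can be written in exactly one way as $U=S^{-1}Y$ with $S\in\hV$ and $Y\in\hD^{\times}$. Here $S=1+X$, where
\begin{equation}
\label{rec}
X_{(n)}=-\Big(U_{(n)}+\sum_{m=0}^{n-1}X_{(m)}U_{(n-m)}\Big)_{\!-}\;U_{(0)}^{-1},\qquad n=0,1,2,\ldots
\end{equation}
\end{theo}

{\bf Proof.} By the definition of $\hE^{\times}$, the operator $U_{(0)}$ has order zero, and its leading coefficient $(U_{(0)})_+$ is invertible in $R_0((\partial_1^{-1}))$. So $U_{(0)}$ has an inverse of order zero in $\Psi_0$. Consequently, right multiplication by $U_{(0)}$ maps each space $(\Psi_n)_-$ bijectively onto itself.

An element $S=1+X$ of $\hV$ is given by an arbitrary sequence $X_{(n)}\in(\Psi_n)_-$. The component of weight $n$ of the equation $(SU)_-=0$ is
$$
X_{(n)}U_{(0)}+\Big(U_{(n)}+\sum_{m=0}^{n-1}X_{(m)}U_{(n-m)}\Big)_{\!-}=0.
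$$
The second summand lies in $(\Psi_n)_-$ and involves only the $X_{(m)}$ with $m<n$. So these equations have exactly one solution $S\in\hV$, namely the one given by (\ref{rec}).

Put $Y=SU\in\hE$. Then $Y_-=0$, $Y|_{t=0}\in 1+E_-$, and
$$
Y_{(0)}=(U_{(0)}+X_{(0)}U_{(0)})_+=(U_{(0)})_+.
$$
Thus $Y\in\hD^{\times}$.\\
$\Box$

\subsection{The Sato-Wilson systems}

\begin{theo}
\label{SW}
For every pair (\ref{pair}) and every $T\in 1+E_-$ the system $(SW)_\alpha$ has exactly one solution $S\in\hV$ with $S|_{t=0}=T$.
\end{theo}

{\bf Proof.} Uniqueness follows from lemma \ref{uniq}. For existence, define $U$ by (\ref{U}). By lemma \ref{exp} and theorem \ref{birkhoff} we have $SU=Y$ with $S\in\hV$, $Y\in\hD^{\times}$. Formula (\ref{rec}) shows that $S$, like $U$, involves only the times indexed by $I$. Since $Y|_{t=0}\in E_+\cap(1+E_-)=\{1\}$, we have $S|_{t=0}=T$, and $Y$ is invertible in $E_+[[t]]$.

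The operators $L_0^iM_0^j$ commute with each other, so $\partial U/\partial t_{ij}=L_0^iM_0^jU$ for $(i,j)\in I$. Differentiating $Y=SU$ and multiplying by $Y^{-1}=U^{-1}S^{-1}$ on the right, we get
$$
\frac{\partial Y}{\partial t_{ij}}\,Y^{-1}=\frac{\partial S}{\partial t_{ij}}\,S^{-1}+SL_0^iM_0^jS^{-1}.
$$
The left hand side lies in $E_+[[t]]$, and the first term on the right lies in $E_-[[t]]$. So the negative part of this identity, multiplied by $S$ on the right, is $(SW)_\alpha$.\\
$\Box$

\subsection{The KP systems}

\begin{theo}
\label{KP}
For every pair (\ref{pair}) the system $(KP)_\alpha$ has exactly one solution $L,M\in\hE$ with the initial value $(L_0,M_0)$. The operators $L,M$ commute and have the same orders and leading coefficients in $\partial_2$ as $L_0,M_0$.
\end{theo}

{\bf Proof.} Uniqueness again follows from lemma \ref{uniq}. Let $S$ be the solution from theorem \ref{SW} with $T=1$, and put
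$$
L=SL_0S^{-1},\qquad M=SM_0S^{-1}.
$$
These operators commute and have the required initial value. Since $S^{\pm1}\in\hV$, they lie in $\hE$ and have the stated orders and leading coefficients. The system $(SW)_\alpha$ reads $(\partial S/\partial t_{ij})S^{-1}=-(L^iM^j)_-$. As $L^iM^j$ commutes with $L$, we obtain
$$
\frac{\partial L}{\partial t_{ij}}=\Big[\frac{\partial S}{\partial t_{ij}}S^{-1},L\Big]=-[(L^iM^j)_-,L]=[(L^iM^j)_+,L].
$$
The same computation applies to $M$.\\
$\Box$

\smallskip

{\bf Remark.} For an arbitrary $T$ this computation shows that $(SL_0S^{-1},SM_0S^{-1})$ solves $(KP)_\alpha$ with the initial value $(TL_0T^{-1},TM_0T^{-1})$. Hence, by lemma \ref{uniq}, a solution of $(KP)_\alpha$ which is conjugate under $1+E_-$ to a pair $(L_{00},M_{00})$ at $t=0$ comes from a solution of the Sato-Wilson system of that pair. So even the correspondence between the two systems in \cite{Zh}, proposition 4, requires a conjugacy theorem only for the initial value.

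\smallskip

{\bf Remark.} The condition $[L_0,M_0]=0$, which is also imposed in \cite{Zh}, excludes no solutions (compare proposition 1 there). Suppose that we drop it from (\ref{pair}) and that $(KP)_\alpha$ has a solution with $\ord M=1$. For $(i,j)\in I$ the operator
$$
[L_0^i,M_0]M_0^j=\frac{\partial M}{\partial t_{ij}}\Big|_{t=0}+[(L_0^iM_0^j)_-,M_0]
$$
has order at most $1$, so $\ord\,[L_0^i,M_0]\le 1-j$. The same bound holds with $i-1$ in place of $i$. Since $[L_0,M_0]L_0^{i-1}=[L_0^i,M_0]-L_0[L_0^{i-1},M_0]$, we get $\ord\,[L_0,M_0]\le 1-j$ for every $j$. Thus $[L_0,M_0]=0$.

\end{document}
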